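# Bifocal homoclinic orbits and Bykov cycles from nilpotent singularities: short self-contained proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos, Ibáñez and Rodríguez showed that every generic unfolding of the nilpotent singularity of codimension four in ℝ⁴ has a hypersurface of bifocal homoclinic orbits. We give a short proof of this theorem, with its full bifurcation diagram, using only textbook results. We also reprove their companion theorem on Bykov cycles in ℝ³. There we replace their numerical integration by an exact argument, and improve topological transversality to transversality.

## 1. Statements and previous work

Let $X_\mu$, $\mu\in\mathbb R^n$, be a smooth family of vector fields near $0\in\mathbb R^n$. Assume that $X_0(0)=0$ and that $DX_0(0)$ is a single nilpotent Jordan block. If $x$ is the first Jordan coordinate, the Lie derivatives $x_k=X_\mu^{k-1}x$, $1\le k\le n$, are local coordinates. The system therefore becomes a scalar equation $x^{(n)}=F(x,\dots,x^{(n-1)};\mu)$.

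The singularity has *codimension $n$* if $\partial_1^2F(0;0)\ne0$. Scale $x$ so that this derivative is $2$, and translate $x$ by a function of $\mu$ so that $\partial_1F(0;\mu)=0$. The unfolding is *generic* if $\mu\mapsto(F,\partial_2F,\dots,\partial_nF)(0;\mu)$ is a local diffeomorphism. With these quantities as parameters,

$$x^{(n)}=\mu_1+\mu_2x'+\dots+\mu_nx^{(n-1)}+x^2+h(x,\dots,x^{(n-1)};\mu),\tag{1}$$

where $h(\cdot\,;\mu)$ and its gradient vanish at $0$, and $\partial_1^2h(0;0)=0$. The generic unfoldings of [2] all have this form.

**Theorem 1.** *Let $n=4$. Every generic unfolding has a smooth bifurcation hypersurface of homoclinic orbits, parametrized by $(\delta_1,\delta_2,\varepsilon)\in(-c,c)^2\times(0,c)$ for some $c>0$. The eigenvalues at the equilibrium are*

$$\varepsilon\big(\rho_k\pm\sqrt{-\delta_k}\,\big),\quad k=1,2,\qquad\text{with }\rho_1<0<\rho_2 .$$

*Both $\mu$ and the orbit tend to $0$ as $\varepsilon\to0$. In particular, the part $\delta_1,\delta_2>0$ is a hypersurface of bifocal homoclinic orbits.*

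This is the main theorem of [2], Theorem B, together with its refinement, Theorem 4.1. The four quadrants of the $(\delta_1,\delta_2)$-plane give the focus–focus region, the two focus–node regions and the node–node region. The axes give the double eigenvalues. The proof also shows that, in rescaled parameters, all these strata cross $\varepsilon=0$ transversally.

A *Bykov cycle* in $\mathbb R^3$ consists of two saddle-foci of different indices, a connection along their one-dimensional invariant manifolds, and a transverse connection along their two-dimensional ones.

**Theorem 2.** *Let $n=3$. Every generic unfolding has a smooth curve of parameters, tending to $\mu=0$, along which there is a Bykov cycle. The parameters $(\mu_2,\mu_3)$ split the one-dimensional connection with full rank.*

Theorem C of [2] gives such a curve with the second connection only topologically transverse.

### The known proofs

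The proofs in [2] are the only ones I know. For Theorem 1, they take a homoclinic solution of $u''''-2u''+u=u^2$ from Amick and Toland [1], who use the theory of Hofer and Toland [9]. Its nondegeneracy is taken from Buffoni, Champneys and Toland [4]. Recent work [5] quotes the same chain of results. The orbit is continued by exponential dichotomies and Lin's method. Four Melnikov integrals and three rank computations then give the diagram.

For Theorem C, [2] uses the explicit connection of Kuramoto and Tsuzuki [11] and the topologically transverse connection of Ibáñez and Rodríguez [10]. The required Melnikov integrals are estimated by floating-point integration of a differential-algebraic equation. Related results on the limiting equation, the Michelson system, have computer-assisted proofs [12].

### What is new

1. One positivity observation gives both the existence and the nondegeneracy of the homoclinic orbit. The statement is that of [1, 4], and the ideas of zero-energy shooting and monotonicity come from [9, 1, 4]. No theorem of those papers is used.
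2. We use the eigenvalues as parameters. The whole diagram then follows from one integral, whose integrand is positive.
3. In Theorem 2, a degree count for polynomials replaces the numerical integration. The second connection is constructed directly and shown to be transverse.

The additional hypothesis $\partial_1\partial_2h(0;0)\neq0$ of [2] is not needed. Sections 2 and 3 are the complete proof of Theorem 1. Section 4 proves Theorem 2.

## 2. Two standard preliminaries

Write $D=d/dt$. For an equation of order $n$, "bounded" and "decaying" refer to a function together with its first $n-1$ derivatives. We use the stable manifold theorem and its linear counterpart [6] in the following forms, and likewise for $t\to-\infty$.

* The stable manifold of a hyperbolic equilibrium depends smoothly on parameters. Its orbits, as bounded functions on $[0,\infty)$, depend smoothly on the initial point and the parameters.
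* Suppose the coefficients of a linear equation converge as $t\to+\infty$, and the limiting equation has $j$ characteristic roots with negative real part and none on the imaginary axis. Then the solutions bounded on $[0,\infty)$ form a $j$-dimensional space and decay exponentially.

**Rescaling** (as in [7, 8]). Fix $a>0$ and put

$$x(t)=\varepsilon^ny(\varepsilon t),\qquad \mu_1=-a^2\varepsilon^{2n},\qquad \mu_k=\varepsilon^{n-k+1}\nu_k\quad(k\ge2).$$

The map $(\nu,\varepsilon)\mapsto\mu$ is a diffeomorphism from $\{\varepsilon>0\}$ onto $\{\mu_1<0\}$. We can write $h=\sum h_{ij}x_ix_j$ with $h_{ij}$ smooth and $h_{11}(0;0)=0$. So on any fixed bounded region of phase space, (1) becomes

$$y^{(n)}=\nu_2y'+\dots+\nu_ny^{(n-1)}+y^2-a^2+O(\varepsilon),\tag{2}$$

and the right side is smooth across $\varepsilon=0$.

**Persistence.** The next criterion is well known; condition $(*)$ is Beyn's nondegeneracy condition [3].

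**Lemma 3.** *Consider a smooth equation $y^{(n)}=G(y,\dots,y^{(n-1)};\sigma,\zeta)$ with $\sigma\in\mathbb R^m$. At $(\sigma,\zeta)=0$, let a nonconstant solution $p$ connect hyperbolic equilibria. Suppose it lies in an unstable manifold of dimension $n_u$ and a stable manifold of dimension $n_s$, with $m=n+1-n_u-n_s$. Let $Lv=0$ be the linearized equation along $p$, and assume*

$$Lv=\partial_\sigma G(p)\cdot b,\quad v\text{ bounded},\ b\in\mathbb R^m\quad\Longrightarrow\quad b=0,\ \ v\in\mathbb Rp'.\tag{$*$}$$

*Then, near $0$, the connection persists exactly on the graph of a smooth function $\sigma=\sigma(\zeta)$, and $\sigma$ splits it with full rank.*

*Proof.* Take a section $\Sigma$ transverse to the orbit at $t=0$. The two invariant manifolds meet $\Sigma$ in embedded discs $U(\xi;\sigma,\zeta)$ and $S(\eta;\sigma,\zeta)$, where $\xi\in\mathbb R^{n_u-1}$ and $\eta\in\mathbb R^{n_s-1}$. The condition $U-S=0$ consists of $n-1$ equations in the $n-1$ unknowns $(\xi,\eta,\sigma)$.

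Let $(\dot\xi,\dot\eta,b)$ lie in the kernel of its derivative. Differentiate the backward orbit of $U$ and the forward orbit of $S$ in this direction. The results join to form a bounded solution of $Lv=\partial_\sigma G(p)\cdot b$ with initial data tangent to $\Sigma$. By $(*)$, $b=0$ and $v\in\mathbb Rp'$. Since $\Sigma$ is transverse to the flow, $v=0$, so $\dot\xi=\dot\eta=0$. The implicit function theorem applies. ∎

## 3. Proof of Theorem 1

Take $n=4$, $a=\frac12$ and $u=y+\frac12$. At $\varepsilon=0$, equation (2) reads

$$(D^4-\nu_4D^3-\nu_3D^2-\nu_2D+1)u=u^2 .\tag{3}$$

We perturb from $(\nu_2,\nu_3,\nu_4)=(0,2,0)$, that is, from $(1-D^2)^2u=u^2$. With $w=u-u''$, this equation and its linearization are

$$u''=u-w,\qquad w''=w-u^2,\tag{4}$$

$$v''=v-z,\qquad z''=z-2uv.\tag{5}$$

For a solution of (5), the vector $J=(v,v',-z,-z')$ satisfies

$$J_1'=J_2,\qquad J_2'=J_1+J_3,\qquad J_3'=J_4,\qquad J_4'=J_3+2uJ_1 .$$

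While $u>0$, the coefficients are nonnegative, and positivity passes around the cycle $J_1\to J_4\to J_3\to J_2\to J_1$. Hence:

> **(P)** If $J(t_0)\ge0$ entrywise and $J(t_0)\neq0$, then all entries of $J$ are positive and increasing for $t>t_0$, as long as $u>0$.

### Step 1. The homoclinic orbit

*Claim: (4) has an even solution homoclinic to $0$, with $u>0$, with $u''(0),w''(0)<0$, and with $u',w'<0$ on $(0,\infty)$.*

For $\alpha\in[\frac43,\frac32]$, take the even solution with

$$u(0)=\alpha,\qquad w(0)=\alpha\big(1+\sqrt{1-2\alpha/3}\,\big),\qquad u'(0)=w'(0)=0 .$$

It satisfies

$$u'w'=V(u,w):=uw-\tfrac12w^2-\tfrac13u^3,\tag{6}$$

because both sides vanish at $t=0$ and have the same derivative. The numbers $u''(0)$ and $w''(0)$ are negative, except that $u''(0)=0$ at $\alpha=\frac32$ and $w''(0)=0$ at $\alpha=\frac43$.

The pair $(u',w')$ solves (5), so (P) applies to $J=(u',u'',-w',-w'')$ and to $-J$. Let $I_\pm$ be the set of $\alpha$ for which there is $t\ge0$ such that $u>0$ on $[0,t]$, $\pm J(t)\ge0$ and $J(t)\neq0$. By (P), these sets are disjoint. They are also relatively open, since the inequalities are strict slightly later. Moreover $\frac32\in I_+$ and $\frac43\in I_-$. By connectedness, some $\alpha$ lies in neither set. Fix it.

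Let $(0,T)$ be the maximal interval on which $u',w'<0$. There $V>0$, so $u$ and $w$ stay positive. In particular they are bounded. Suppose $T<\infty$. Then $u'(T)w'(T)=0$, so $V=0$ at $T$, and $u(T),w(T)$ are both zero or both positive.

* *Both are zero.* Choose $f\in\{u,w\}$ with $f'(T)=0$. By (4), $f''-f<0$ on $(0,T)$. Hence $f(t)=\int_t^T\sinh(r-t)\,(f''-f)(r)\,dr<0$, a contradiction.
* *Both are positive.* At $T$ we have $0=6V=3wu''+2uw''+uw$, so $u''(T)<0$ or $w''(T)<0$. If $u'(T)=0$, then $u''(T)\ge0$, so $w''(T)<0$ and $\alpha\in I_+$. If $w'(T)=0$, then $w''(T)\ge0$, so $u''(T)<0$ and $\alpha\in I_-$. Both conclusions contradict the choice of $\alpha$.

Thus $T=\infty$. The monotone bounded solution converges to an equilibrium, at which $V=0$ by (6). The equilibria are $(0,0)$ and $(1,1)$, and $V(1,1)=\frac16$. This proves the claim.

### Step 2. Nondegeneracy

*Claim: every bounded solution $(v,z)$ of (5) is a multiple of $(u',w')$.*

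The quantity $u'z'+w'v'-u''z-w''v$ has derivative zero and tends to zero at infinity. Evaluating it at $t=0$ gives

$$u''(0)z(0)+w''(0)v(0)=0 .$$

So after a change of sign, $v(0)\ge0\ge z(0)$. Subtract a multiple of $(u',w')$ to make $v'(0)=0$. Then replace $t$ by $-t$, if necessary, to make $z'(0)\le0$. Neither operation changes $v(0)$ or $z(0)$.

Now $J(0)\ge0$. If $J(0)\ne0$, then $v'$ is positive and increasing by (P), so $v$ is unbounded. Hence $J(0)=0$, which proves the claim.

### Step 3. The eigenvalues as parameters

For $(\nu,\varepsilon)$ near $((0,2,0),0)$, the equilibrium $u=0$ continues smoothly. Since $(r+1)^2$ and $(r-1)^2$ are coprime, its characteristic polynomial factors smoothly and uniquely as

$$\big((r-\rho_1)^2+\delta_1\big)\big((r-\rho_2)^2+\delta_2\big),\qquad(\rho_1,\rho_2,\delta_1,\delta_2)\text{ near }(-1,1,0,0).$$

Put $\sigma=\rho_1+\rho_2$. At $\varepsilon=0$, by (3), $\nu$ parametrizes the monic quartics with constant term $1$. The constraint $(\rho_1^2+\delta_1)(\rho_2^2+\delta_2)=1$ determines $\rho_2-\rho_1$ as a smooth function of $(\sigma,\delta_1,\delta_2)$. Therefore $(\sigma,\delta_1,\delta_2,\varepsilon)$ are local coordinates on the parameter space of (2).

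On the $\sigma$-axis we have $\rho_1\rho_2=-1$, so the equation there is

$$(D^2-\sigma D-1)^2u=u^2 .$$

We apply Lemma 3 with $m=1$ and $\zeta=(\delta_1,\delta_2,\varepsilon)$. The equation in $(*)$ is

$$Lv=-2b\,w',\qquad L=(1-D^2)^2-2u .$$

The operator $L$ is symmetric and $Lu'=0$. Multiplying by $u'$ and integrating gives $b\int_{\mathbb R}u'w'=0$. Since $u'w'>0$ for $t\neq0$, we get $b=0$. Then $v\in\mathbb Ru'$ by Step 2.

So the homoclinic orbit persists exactly on a smooth graph $\sigma=\sigma(\delta_1,\delta_2,\varepsilon)$, defined for all small $(\delta_1,\delta_2,\varepsilon)$. The part $\varepsilon>0$ is the required hypersurface, since undoing the rescaling multiplies the eigenvalues by $\varepsilon$. ∎

## 4. Proof of Theorem 2

Take $n=3$, $a=120/11$, $y=aY$, $\sigma_1=11\nu_2+76$ and $\sigma_2=11\nu_3$. Equation (2) becomes

$$11Y'''+76Y'=120(Y^2-1)+\sigma_1Y'+\sigma_2Y''+O(\varepsilon).$$

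We perturb from

$$11Y'''+76Y'=120(Y^2-1).\tag{7}$$

Up to scaling, this is the Michelson equation $x'''+x'+x^2/2=c^2$ at $c=15\sqrt{22/19^3}$. It is invariant under $Y(t)\mapsto-Y(-t)$.

At $Y=1$ the characteristic polynomial is $(r-2)(11r^2+22r+120)$. Its roots are $2$ and $-1\pm i\omega$, where $\omega=\sqrt{109/11}$. The roots at $Y=-1$ are their negatives. Both equilibria are therefore saddle-foci.

### Step 1. The one-dimensional connection satisfies $(*)$

Put $s=\tanh t$ and $q=11s^3-9s$. Since $s'=1-s^2$,

$$q'=-9+42s^2-33s^4,\qquad q''=84s-216s^3+132s^5,\qquad 11q'''+76q'=240-60q^2 .$$

So $Y=-q/2$ solves (7) and runs from $1$ to $-1$. This is the solution of [11]. The linearization along it is $L=11D^3+76D+120q$.

Consider the adjoint equation $11\psi'''+76\psi'=120q\psi$. Its solutions decaying at $+\infty$ form a plane, and so do those decaying at $-\infty$. The expression

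$$11(\psi q'''-\psi'q''+\psi''q')+76\psi q'$$

is independent of $t$. It defines a nonzero linear functional on the three-dimensional solution space, and it vanishes on both planes. So the planes coincide; call this plane $\Psi$. Integration by parts gives $\int_{\mathbb R}\psi\,Lv=0$ for $\psi\in\Psi$ and bounded $v$.

**Lemma 4.** *If $\psi\in\Psi$ and $\int\psi q'=\int\psi q''=0$, then $\psi=0$.*

*Proof.* Let $N$ be the space of polynomials $P$ with $\int\psi(t)P(\tanh t)\,dt=0$. It contains $q'$, $q''$, and every polynomial in $s$ of the form $Lv$ with $v$ bounded. We find an element of $N$ of each degree.

* *Degree 0.* From $L(tq')=33q'''+76q'$ we get $q'''\in N$, hence $240-60q^2\in N$. Add $Lq=240+60q^2$.
* *Degree 1.* The polynomials $L1=120(11s^3-9s)$ and $Ls^2-8q''=24(39s^3-29s)$ are linearly independent, so $s\in N$.
* *Degree 2.* We have $Ls+38q'=528s^2-288$.
* *Degree $j+3$, where $j\ge0$ and $j\ne4$.* The leading term of $Ls^j$ is $11\big(120-j(j+1)(j+2)\big)s^{j+3}$.
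* *Degree 7.* We have
$$L(q'\log\cosh t)=33sq'''+33(1-s^2)q''+(54s+22s^3)q',$$
and each of the three terms has degree $7$ and a negative leading coefficient.

Thus $N$ contains all polynomials. As a function of $s$, $\psi$ extends continuously to $[-1,1]$. Approximating it uniformly by polynomials gives $\int\psi^2\,dt=0$. ∎

By Lemma 4, the map $\psi\mapsto(\int\psi q',\int\psi q'')$ is an isomorphism from $\Psi$ onto $\mathbb R^2$. So $Lv=b_1q'+b_2q''$ has a bounded solution only if $b=0$. In that case $v\in\mathbb Rq'$, because the solutions of $Lv=0$ bounded at $+\infty$ form a line. This is $(*)$ with $m=2$.

### Step 2. The return connection

*Claim: (7) has an odd solution $Y$ that is positive on $(0,\infty)$ and tends to the equilibrium $1$.*

Put $Z=Y-1$ and $A=1+\frac{11}{120}(D^2+2D)$. Then (7) reads $(D-2)AZ=Z^2$. We obtain a solution with an odd extension by solving, on $[0,\infty)$,

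$$AY=1-\phi,\qquad Y(0)=Y''(0)=0,\qquad\text{where}\quad\phi(t)=\int_t^\infty e^{2(t-r)}Z(r)^2\,dr .\tag{8}$$

For a given $\phi$, the linear problem has the solution

$$Y_\phi(t)=\tfrac12\big(1-\phi(0)\big)g(t)+\int_0^tg(r)\big(1-\phi(t-r)\big)\,dr,\qquad g(t)=\frac{120}{11\omega}e^{-t}\sin\omega t.\tag{9}$$

Let $\tau=\pi/\omega$ and $\theta=e^{-\tau}$. Then $g\ge0$ on $[0,\tau]$, $\int_0^\tau g=1+\theta$, and $g(t+\tau)=-\theta g(t)$. Consequently $Z_\phi=Y_\phi-1$ satisfies

$$Z_\phi(t+\tau)=-\theta Z_\phi(t)-\int_0^\tau g(r)\,\phi(t+\tau-r)\,dr.\tag{10}$$

For $\phi=0$ we have $Z_0=e^{-t}\big(\frac{49}{11\omega}\sin\omega t-\cos\omega t\big)$. On $[0,\tau]$ this function rises from $-1$, through its only zero $t_1$, to its maximum

$$M=\sqrt{30/11}\;e^{-(\pi-\arctan\omega)/\omega},$$

and then falls to $\theta$. The two constants are $\theta=0.368\ldots$ and $M=0.909\ldots$. From $\theta<0.37$ and $0.9<M<0.91$ we get

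$$\tfrac12(1+\theta)<M<1,\qquad\theta+\tfrac12(1+\theta)M<1.\tag{11}$$

Let $K$ be the set of continuous $Z$ on $[0,\infty)$ with $|Z|\le1$ everywhere and $|Z|\le M$ on $[t_1,\infty)$. For $Z\in K$, define $\phi$ by (8). Then $0\le\phi\le\frac12$ everywhere, and $\phi\le\frac12M^2$ on $[t_1,\infty)$. We check that $Z_\phi\in K$.

* On $[0,\tau]$, (9) gives $\frac12Y_0\le Y_\phi\le Y_0$. Hence $-1<Z_\phi\le0$ on $(0,t_1]$, and $-\frac12\le Z_\phi\le M$ on $[t_1,\tau]$.
* For $0\le t\le t_1$, (10) gives $-\frac12(1+\theta)\le Z_\phi(t+\tau)\le\theta$. So $|Z_\phi|\le M$ on all of $[t_1,t_1+\tau]$.
* If $t\ge t_1$ and $|Z_\phi(t)|\le M$, then (10) and (11) give $|Z_\phi(t+\tau)|\le\theta M+\frac12(1+\theta)M^2<M$.

By induction, $Z_\phi\in K$ and $Y_\phi>0$ on $(0,\infty)$.

The set $K$ is convex and closed under locally uniform convergence, and $Z\mapsto Z_\phi$ is continuous in that topology. Since $g'$ is bounded and integrable, $Y_\phi'$ is uniformly bounded. By (8), so is $Y_\phi''$. The image is thus relatively compact, and the Schauder–Tychonoff theorem gives a fixed point $Z$. Then $Y=1+Z$ solves (7), and $Z,Z',Z'',Z'''$ are bounded.

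For convergence we use a classical identity for third-order equations:

$$Q(v):=22vv''-11v'^2+76v^2,\qquad Q(v)'=2v\,(11v'''+76v').\tag{12}$$

It gives $Q(Z)'=240Z^2(2+Z)\ge240Z^2$. Since $Q(Z)$ is bounded, $Z\in L^2(0,\infty)$. The bounds on the derivatives then imply $Z,Z',Z''\to0$. This proves the claim. The odd extension of $Y$ runs from $-1$ to $1$ along the two-dimensional invariant manifolds.

### Step 3. The return connection is transverse

Now let $L=11D^3+76D-240Y$. Transversality means that the bounded solutions of $Lv=0$ form a line.

A nonzero bounded solution decays at both ends, and $Q(v)'=480Yv^2$ by (12). Since $Y(t)$ has the sign of $t$, it follows that $Q(v)<0$ everywhere. In particular, $v$ and $v'$ never vanish together.

Suppose that $v_1,v_2$ are independent bounded solutions. By the preceding paragraph, applied to their linear combinations, the Wronskian $\psi=v_1v_2'-v_1'v_2$ never vanishes. It decays exponentially, and direct differentiation shows that it solves the adjoint equation $11\psi'''+76\psi'+240Y\psi=0$. Hence $\int_{\mathbb R}\psi\,LY=0$. But (7) gives

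$$LY=-120(1+Y^2)<0,$$

a contradiction.

### Conclusion

By Step 1 and Lemma 3, the one-dimensional connection persists along a smooth curve $\sigma=\sigma(\varepsilon)$, and $\sigma$ splits it with full rank. The transverse connection of Steps 2 and 3 persists for all small $(\sigma,\varepsilon)$. For fixed $\varepsilon>0$, the parameters $\sigma$ and $(\mu_2,\mu_3)$ differ by an invertible affine map. Undoing the rescaling proves Theorem 2. ∎

**Remark.** The identities in Lemma 4 can be checked against the numerics of [2]. For any $\psi\in\Psi$, orthogonality to $L1$, $Ls^2$ and $L(q'\log\cosh t)$ gives

$$\int\psi q''=-\tfrac{96}{11}\int\psi s,\qquad\int\psi qq'=\tfrac{15}{37}\int\psi q''.$$

In the variables of [2], the second identity says that the last two integrals in their Table 1, taken over $[0,\infty)$, have ratio exactly $450/703=0.640113\ldots$. Their computed values give $2.19190641/3.42424892=0.640113\ldots$.
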